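\documentclass{amsart}

\usepackage[a4paper,margin=3.06cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Claim}[Thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\twoone}{\mathrm{II}_1}
\newcommand{\Tr}[1]{\mathrm{Tr}\left(#1\right)}
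\newcommand{\Ch}[1]{\mathrm{Ch}\left(#1\right)}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[The Space of Traces of Special Groups]{The Space of Traces of Special Groups and Hyperbolic Manifold Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a non-trivial finitely generated subgroup of a right-angled Artin group has the Poulsen simplex as its space of traces if and only if it is acylindrically hyperbolic. Hence every non-elementary cubulated hyperbolic group has a finite index subgroup on which all traces are pointwise limits of characters. This conclusion holds for the fundamental group of a closed orientable aspherical $3$-manifold precisely when the manifold is neither Seifert fibered nor Sol. It also holds for closed hyperbolic manifolds of any dimension that contain a totally geodesic hypersurface. We prove an analogue for finite-dimensional traces as well. Passing to finite index cannot be avoided: the trivial character of a finitely generated group is isolated if and only if the abelianization is finite.
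\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a countable group. Its \emph{traces} are the positive definite class functions taking the value $1$ at the identity. Under pointwise convergence they form a metrizable Choquet simplex $\Tr{G}$, whose extreme points are the \emph{characters} of $G$. The set $\Ch{G}$ of characters parametrizes the representations that generate finite factors, and since the work of Thoma it has served as a substitute for the unitary dual \cite{Thoma,BdlH}.

The position of $\Ch{G}$ inside $\Tr{G}$ reflects how rigid $G$ is. For a group with property (T) this set is closed \cite{LSV}. At the other extreme it is dense. Apart from a point, there is just one metrizable simplex with dense extreme points, the \emph{Poulsen simplex}. It contains every metrizable simplex as a closed face, and its extreme boundary is homeomorphic to $\ell^2$ \cite{LOS}. We call $G$ \emph{Poulsen} if $\Tr{G}$ is this simplex, and \emph{virtually Poulsen} if it has a Poulsen subgroup of finite index.

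Orovitz, Slutsky and Vigdorovich \cite{OSV} discovered that non-abelian free groups are Poulsen, in sharp contrast with the character rigidity of higher rank lattices. They asked about surface groups, and about a general condition that makes their approximation strategy work \cite[Question 1.9]{OSV}. Free products were then settled by Ioana, Spaas and Vigdorovich \cite{ISV}, and closed orientable surfaces by Gao, Ioana and Vigdorovich \cite{GIV}. These results rest on a splitting over a trivial or cyclic subgroup. The last paper asks whether wider classes of amalgams can be treated, and it raises the problem for closed hyperbolic manifolds of dimension greater than $2$, whose fundamental groups have no such splittings.

We give a criterion for being Poulsen that allows large, non-amenable edge groups (Theorem \ref{thm:chain}), and derive from it the results below.

\subsection*{Special groups}
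Our main result is a complete classification among finitely generated subgroups of right-angled Artin groups. This class contains the fundamental groups of compact special cube complexes of Haglund and Wise \cite{HW}.

\begin{Thm}\label{thm:main}
For a non-trivial finitely generated subgroup $G$ of a right-angled Artin group, the following are equivalent.
\begin{enumerate}
\item $\Tr{G}$ is the Poulsen simplex.
\item No two non-trivial normal subgroups of $G$, equal or distinct, commute with each other.
\item $G$ is acylindrically hyperbolic.
\end{enumerate}
When these hold, the characters of type $\twoone$ are dense in $\Tr{G}$ even for the Wasserstein topology.
\end{Thm}

The equivalence of (2) and (3) is due to Minasyan and Osin \cite{MO}. The Wasserstein topology, recalled in \S\ref{sec:prelim}, is finer than that of pointwise convergence. Free groups and orientable surface groups of genus at least $2$ are instances of Theorem \ref{thm:main}. So is the right-angled Artin group of any graph with at least two vertices that is not a join.

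Acylindrical hyperbolicity passes to finite index subgroups. The virtual specialness theorems of Agol \cite{Agol} and Wise \cite{Wise} therefore give the following.

\begin{Cor}\label{cor:cubulated}
A finitely generated acylindrically hyperbolic group that virtually embeds in a right-angled Artin group is virtually Poulsen. This applies to every non-elementary hyperbolic group acting properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex, and to the fundamental group of every hyperbolic $3$-manifold of finite volume.
\end{Cor}

\subsection*{Manifold groups}
The criterion is not confined to virtually special groups. It covers closed graph manifolds as well, and this completes the picture in dimension three.

\begin{Thm}\label{thm:3-manifolds}
Let $Y$ be a closed orientable aspherical $3$-manifold. Then $\pi_1(Y)$ is virtually Poulsen if and only if $Y$ is neither Seifert fibered nor a Sol manifold.
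\end{Thm}

In higher dimensions, one splitting is enough. We refer to \cite{DGO} for hyperbolically embedded subgroups. The basic examples are the almost malnormal quasiconvex subgroups of hyperbolic groups.

\begin{Thm}\label{thm:embedded}
Let $G$ be a countable residually finite group which is not virtually cyclic. If $G$ splits over a separable, hyperbolically embedded subgroup, then $G$ is virtually Poulsen.
\end{Thm}

\begin{Cor}\label{cor:geodesic}
If a closed real hyperbolic manifold contains a closed immersed totally geodesic hypersurface, then its fundamental group is virtually Poulsen.
\end{Cor}

This includes the cocompact arithmetic lattices of simplest type in $\mathrm{SO}(n,1)$, and the closed non-arithmetic manifolds of Gromov and Piatetski-Shapiro. Previously, free quotients were known to provide Poulsen \emph{faces} for such groups \cite{OSV}. A face of this kind says nothing about traces that do not factor through the quotient.

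\subsection*{Finite-dimensional traces}
For free groups, the finite-dimensional characters are dense among the finite-dimensional traces, because the representation varieties are irreducible \cite[\S5]{OSV}. That argument is unavailable in our setting, but the conclusion survives.

\begin{Thm}\label{thm:fd}
Let $G$ be acylindrically hyperbolic and virtually compact special, for instance a closed hyperbolic $3$-manifold group. Then $G$ has a finite index subgroup on which every finite-dimensional trace is a pointwise limit of normalized characters of irreducible finite-dimensional unitary representations.
\end{Thm}

\subsection*{Isolated characters}
A group has \emph{property (ET)} if its trivial character is isolated in $\Ch{G}$. This property was introduced in \cite{OSV} as an obstruction to being Poulsen. We determine which finitely generated groups have it, by extending Weil's local rigidity theorem \cite{Weil} to perturbations in trace, where the dimension is allowed to change.

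\begin{Thm}\label{thm:weil}
Let $G$ be finitely generated, and let $\rho$ be an irreducible finite-dimensional unitary representation with $H^1(G,\End\rho)=0$. Then the normalized character of $\rho$ is isolated in $\Ch{G}$. In particular, $G$ has property (ET) if and only if its abelianization is finite.
\end{Thm}

For Kazhdan groups the first assertion is in \cite{LSV}. Theorem \ref{thm:weil} shows that the fundamental group of a hyperbolic rational homology $3$-sphere is not Poulsen. So the word `virtually' cannot be dropped from our results. Combined with \cite[Corollary C]{ISV}, it also shows that a free product of two non-trivial finitely generated groups is Poulsen exactly when its abelianization is infinite.

\subsection*{Concluding remarks}
The basic move in our proofs is to bend a representation along an edge group $C$. Bending is classical \cite{JM}. Its tracial form, carried out in an amalgamated free product of von Neumann algebras, comes from \cite{IPP,ISV,GIV}. As pointed out in \cite{GIV}, bending cannot remove the part of the center that lies in the algebra of $C$. Thus it cannot merge two characters whose restrictions to $C$ are disjoint. For surfaces this difficulty is overcome in \cite{GIV} by using the shape of the relator.

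Our main idea is to insert intermediate traces with very small weights. Multiplying a trace $\varphi$ by the indicator functions of normal subgroups $\{e\}=K_0,K_1,\dots,K_m=G$ gives a chain of traces. It ends at $\varphi$ and begins at the regular character $\delta_e$, whatever $\varphi$ is. We arrange that consecutive traces agree on an edge group, so that they can be merged. We also arrange that each bending preserves the trace on the next edge group.

The second ingredient creates room for bending when $C$ is large. In \cite{GIV} this is done by tensoring with a representation of a free quotient. We tensor instead with an infinite product of generic finite-dimensional representations close to the trivial one.

Our methods leave the following questions open. By Theorem \ref{thm:weil}, a positive first Betti number is necessary in both.

\begin{Question}
Which closed hyperbolic $3$-manifolds have a Poulsen fundamental group, without passing to a cover?
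\end{Question}

\begin{Question}
Can a cocompact lattice in $\mathrm{SU}(n,1)$ with $n\geq 2$ be Poulsen?
\end{Question}

\subsection*{Structure of the paper}
After the preliminaries in \S\ref{sec:prelim}, we treat a single splitting in \S\ref{sec:perturb} and prove the general criterion in \S\ref{sec:chain}. Theorem \ref{thm:main} is proved in \S\ref{sec:raag}, the results on manifolds in \S\ref{sec:manifolds}, and Theorem \ref{thm:fd} in \S\ref{sec:fd}. The obstructions, including Theorem \ref{thm:weil}, are in \S\ref{sec:obstructions}, which is independent of \S\S\ref{sec:perturb}--\ref{sec:fd}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the norm given by a tracial state, and $E_P$ for the trace preserving conditional expectation onto a subalgebra $P$. The algebra $\Mat_d$ of complex matrices carries its normalized trace $\tr$.

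\subsection{Tracial representations}
A \emph{tracial representation} of $G$ is a homomorphism $\pi\colon G\to\U(M)$, where $M$ is a von Neumann algebra with separable predual and a faithful normal tracial state $\tau$. We do not require $\pi(G)$ to generate $M$. Every trace has the form $\tau\circ\pi$, and it determines $\pi\colon G\to\pi(G)''$ up to a trace preserving isomorphism. The trace is a character if and only if $\pi(G)''$ is a factor \cite{BdlH}. We call it \emph{finite-dimensional}, or \emph{of type $\twoone$}, when $\pi(G)''$ is finite-dimensional, or a $\twoone$ factor.

Tensor products show that a pointwise product of traces is a trace. The indicator function $1_K$ of a normal subgroup $K$ is a trace, and $\delta_e=1_{\{e\}}$ is a character exactly when all non-trivial conjugacy classes are infinite.

\begin{Def}
Let $C\leq G$. A tracial representation $\pi$, or its trace, is \emph{$C$-connected} if $\pi(C)''\cap\pi(G)'=\C$.
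\end{Def}

\begin{Lemma}\label{lem:domination}
Let $\chi$ be a character and $\alpha$ a trace such that $2\chi-\alpha$ is positive definite on $C$. Then $(1-t)\alpha+t\chi$ is $C$-connected for all $0<t<1$.
\end{Lemma}

\begin{proof}
Realize this trace by a weighted direct sum $\pi=\pi_\alpha\oplus\pi_\chi$. Let $x=(x_1,x_2)\in\pi(C)''$ commute with $\pi(G)$. Then $x_2$ is central in the factor $\pi_\chi(G)''$, so after subtracting a scalar we have $x_2=0$. Choose $f_n$ in the group algebra of $C$ with $\|\pi(f_n)-x\|_2\to0$. Then
\[
\|x_1\|_2^2=\lim\alpha(f_n^*f_n)\leq 2\lim\chi(f_n^*f_n)=0. \qedhere
\]
\end{proof}

\subsection{Approximation of traces}
For a finite set $F\subseteq G$ and traces $\varphi,\psi$, put
\[
d_F(\varphi,\psi)=\inf\ \max_{g\in F}\|\pi(g)-\pi'(g)\|_2 .
\]
The infimum runs over pairs of tracial representations into a common algebra, with traces $\varphi$ and $\psi$. The $d_F$ are pseudometrics, and they define the \emph{Wasserstein topology} \cite{BV}. Clearly $|\varphi(g)-\psi(g)|\leq d_F(\varphi,\psi)$ for $g\in F$. We will use the estimates
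\begin{equation}\label{eq:wass}
d_F(\varphi\psi,\varphi)\leq d_F(\psi,1_G),\qquad d_F\bigl((1-\eps^2)\varphi+\eps^2\psi,\ \varphi\bigr)\leq 2\eps .
\end{equation}
For the first, compare $\pi_\varphi\otimes\pi_\psi$ with $\pi_\varphi\otimes1$. For the second, compare $\pi_\varphi\oplus(1\otimes\pi_\psi)$ with $\pi_\varphi\oplus(\pi_\varphi\otimes1)$, with weights $1-\eps^2$ and $\eps^2$.

\subsection{Splittings}
A \emph{splitting} of $G$ over $C$ is a decomposition of one of the forms
\[
G=A*_CB\quad (A\neq C\neq B),\qquad\qquad G=\langle A,t\mid tct^{-1}=\iota(c),\ c\in C\rangle\quad (C\leq A),
\]
where $\iota\colon C\to A$ is an injective homomorphism. Its \emph{vertex groups} are $A$ and $B$ in the first case, and $A$ in the second. We use Bass--Serre theory \cite{Serre} freely. All actions on trees are without inversions.

\begin{Lemma}\label{lem:two-edges}
Let $G$ act on a tree $T$. Let $e_1,e_2$ be distinct edges of $G\backslash T$ whose joint removal leaves this graph connected. Then $G$ is an HNN extension over the edge group of $e_1$, with vertex group $A$, and there is a homomorphism $\eta\colon G\to\Z$ with $\eta(A)\neq0$, such that every subgroup fixing a vertex of $T$ is conjugate into $A\cap\ker\eta$.
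\end{Lemma}

\begin{proof}
Choose a spanning tree that avoids $e_1$ and $e_2$. Let $A$ be the fundamental group of the graph of groups with $e_1$ removed. Let $\eta$ be the exponent sum of the stable letter of $e_2$.
\end{proof}

Such a pair of edges exists whenever $G\backslash T$ has first Betti number at least $2$.

\begin{Lemma}\label{lem:cover}
Suppose that $G$ splits over a separable subgroup $C$, with Bass--Serre tree $T$. Assume that $[A:C]^{-1}+[B:C]^{-1}<1$ in the amalgam case, and that $A\neq C$ in the HNN case. Then there is a finite index subgroup $G_0$ such that $H\backslash T$ has first Betti number at least $2$ for every finite index normal subgroup $H$ of $G$ contained in $G_0$.
\end{Lemma}

\begin{proof}
The hypothesis is witnessed by finitely many cosets of $C$. By separability these stay distinct modulo some finite index normal subgroup $G_0$. So the images $\bar A,\bar B,\bar C$ in $Q=G/H$ satisfy the same hypothesis. The graph $H\backslash T$ has $[Q:\bar C]$ edges. It has $[Q:\bar A]+[Q:\bar B]$ vertices in the amalgam case and $[Q:\bar A]$ vertices in the HNN case. Its Euler characteristic is therefore negative.
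\end{proof}

\section{Perturbations along a splitting}\label{sec:perturb}

The goal of this section is Proposition \ref{prop:bending}, which turns a $C$-connected trace into a nearby character. It applies to splittings of the following kind.

\begin{Def}\label{def:visible}
Let $C\leq A\leq G$. We say that $A$ is \emph{visible over $C$} if there are homomorphisms $\sigma_s\colon G\to\U(\Mat_d)$, $s\in\R$, such that $\sigma_0$ is trivial, $s\mapsto\sigma_s(g)$ is real analytic for every $g$, and
\[
\sigma_s(A)\not\subseteq\sigma_s(C)''\quad\text{for all but countably many }s.
\]
A splitting over $C$ is \emph{visible} if each of its vertex groups is visible over $C$.
\end{Def}

For example, suppose that $\eta\colon G\to\Z$ vanishes on $C$ but not on $A$. Then $\sigma_s=\diag(1,e^{is\eta})$ shows that $A$ is visible over $C$. In particular, the splitting in Lemma \ref{lem:two-edges} is visible.

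\subsection{Tensoring}
Let $\pi\colon G\to\U(M)$ be a tracial representation. We say that \emph{$A$ escapes $C$ in $\pi$} if there is a sequence $a_k\in A$ with
\begin{equation}\label{eq:escape}
\|E_{\pi(C)''}(x\,\pi(a_k)\,y)\|_2\to0\qquad\text{for all }x,y\in M.
\end{equation}
This is Popa's non-intertwining condition \cite{Popa}. To verify it, we may replace $\pi(C)''$ by a larger subalgebra, and we may take $x,y$ in a weakly dense $*$-subalgebra. It follows that the condition persists when $\pi$ is tensored with any tracial representation.

\begin{Lemma}\label{lem:mean}
Let $H\leq\U(\Mat_d)$ be a compact subgroup and let $P$ be a proper unital $*$-subalgebra of $H''$. Then, for the Haar probability measure,
\[
\int_H\bigl(1-\|E_P(h)\|_2^2\bigr)\,dh\geq d^{-2}.
\]
\end{Lemma}

\begin{proof}
Take $b\in H''$ orthogonal to $P$ with $\|b\|_2=1$. The integrand is at least $|\tr(b^*h)|^2$. Decompose $\C^d$ into irreducible representations of $H$, of dimensions $d_i$ and multiplicities $m_i$. Write $b=\bigoplus_i b_i\otimes1_{m_i}$, and let $\beta_i$ be the sum of the squared moduli of the entries of $b_i$. Then $\sum_i m_i\beta_i=d$. By Schur orthogonality,
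\[
\int_H|\tr(b^*h)|^2\,dh=\frac1{d^2}\sum_i\frac{m_i^2\beta_i}{d_i}\geq\frac1{d^3}\sum_i m_i\beta_i=\frac1{d^2}. \qedhere
\]
\end{proof}

\begin{Prop}\label{prop:tensor}
Let $A$ be visible over $C$, and let $\pi\colon G\to\U(M)$ be a $C$-connected tracial representation. For every finite $F\subseteq G$ and $\eps>0$ there is a tracial representation $\sigma$ with $\|\sigma(g)-1\|\leq\eps$ for $g\in F$, such that $\pi\otimes\sigma$ is $C$-connected and $A$ escapes $C$ in $\pi\otimes\sigma$.
\end{Prop}

\begin{proof}
Let $\sigma_s$ and $d$ be as in Definition \ref{def:visible}. Exhaust $G$ by finite sets $F\subseteq F_1\subseteq F_2\subseteq\cdots$.

\medskip
{\bf Step 1: choosing the factors.}
We construct representations $\rho_n\colon G\to\U(\Mat_{d_n})$ with $d_n\leq d$. Put $P_n=\rho_n(C)''$ and
\[
\pi_n=\pi\otimes\rho_1\otimes\dots\otimes\rho_n,\quad R_n=M\otimes\Mat_{d_1}\otimes\dots\otimes\Mat_{d_n},\quad Q_n=\pi(C)''\otimes P_1\otimes\dots\otimes P_n .
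\]
We require that
\begin{enumerate}
\item[(a)] $\|\rho_n(g)-1\|\leq2^{-n}\eps$ for $g\in F_n$;
\item[(b)] $\rho_n(A)\not\subseteq P_n$;
\item[(c)] $Q_n\cap\pi_n(G)'=\C$.
\end{enumerate}
For $n=0$, condition (c) is our hypothesis. Suppose that $\pi_{n-1}$ has been defined.

The space $L^2(R_{n-1})$ is separable. So the representation $\Ad\pi_{n-1}$ contains only countably many classes of non-trivial finite-dimensional irreducible representations $\kappa$. Fix one. The operators $\kappa(g)\otimes\Ad\sigma_s(g)-1$, $g\in G$, have no common kernel at $s=0$. Hence some maximal minor of this linear system is an analytic function of $s$ that is non-zero at $0$. Thus $\kappa\otimes\Ad\sigma_s$ has non-zero invariant vectors for only countably many $s$.

We can therefore choose $s$ such that no $\kappa\otimes\Ad\sigma_s$ has a non-zero invariant vector, $\sigma_s(A)\not\subseteq\sigma_s(C)''$, and $\sigma_s$ satisfies (a).

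The algebra $\sigma_s(C)''\cap\sigma_s(G)'$ is abelian. Its minimal projections sum to $1$ and lie in $\sigma_s(C)''$. So one of them, say $z$, satisfies $z\sigma_s(A)\not\subseteq z\sigma_s(C)''$. Let $\rho_n$ be the restriction of $\sigma_s$ to the range of $z$. Then (a) and (b) hold, and the minimality of $z$ gives $P_n\cap\rho_n(G)'=\C$.

To check (c), let $x\in Q_{n-1}\otimes P_n$ commute with $\pi_n(G)$. We view $x$ as an equivariant linear map from the dual of $\Mat_{d_n}$ to $L^2(R_{n-1})$. Its image is a finite-dimensional subrepresentation contained in $Q_{n-1}$. By the choice of $s$, the image has no non-trivial irreducible summand. So it lies in $Q_{n-1}\cap\pi_{n-1}(G)'=\C$. Hence $x\in1\otimes(P_n\cap\rho_n(G)')=\C$.

\medskip
{\bf Step 2: the infinite product.}
By (a), the product $\sigma(g)=\bigotimes_n\rho_n(g)$ converges in norm for every $g$. It defines a tracial representation in the von Neumann algebra $N=\bigotimes_n(\Mat_{d_n},\tr)$, with $\|\sigma(g)-1\|\leq\eps$ on $F$. Put $\Pi=\pi\otimes\sigma$. Let $Q\subseteq M\otimes N$ be the weak closure of $\bigcup_nQ_n$, so that $\Pi(C)''\subseteq Q$.

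The expectation $E_{R_n}$ maps $Q$ into $Q_n$ and intertwines $\Ad\Pi$ with $\Ad\pi_n$. If $x\in Q$ commutes with $\Pi(G)$, then $E_{R_n}(x)$ is a scalar for every $n$, by (c). So $x$ is a scalar, and $\Pi$ is $C$-connected.

\medskip
{\bf Step 3: escaping.}
Put $f_n(a)=1-\|E_{P_n}(\rho_n(a))\|_2^2\in[0,1]$. Average over the closure of the image of $A$ under $\rho_{k+1}\times\dots\times\rho_{2k}$. By (b) and Lemma \ref{lem:mean}, each of $f_{k+1},\dots,f_{2k}$ has mean at least $d^{-2}$. So there is $a_k\in A$ with $\sum_{n=k+1}^{2k}f_n(a_k)\geq k/(2d^2)$. For contractions $x,y\in R_l$ and $k\geq l$ we get
\[
\|E_Q(x\,\Pi(a_k)\,y)\|_2^2\leq\prod_{n=k+1}^{2k}\bigl(1-f_n(a_k)\bigr)\leq e^{-k/(2d^2)} .
\]
Since $\bigcup_lR_l$ is weakly dense in $M\otimes N$, this proves \eqref{eq:escape}.
\end{proof}

\subsection{Bending}
Let $P\subseteq M$ be tracial von Neumann algebras. Give $\C^2$ its uniform trace, and put
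\[
\tilde M=M*_P(P\otimes\C^2),\qquad w=1\otimes(1,-1).
\]
Thus $w$ is a self-adjoint unitary that commutes with $P$, and $E_M(w)=0$. The next lemma is known; see \cite[Theorem 1.1]{IPP} and \cite[\S2]{GIV}. We include the short proof.

\begin{Lemma}\label{lem:free}
\begin{enumerate}
\item Let $v_k\in\U(M)$ satisfy $\|E_P(xv_ky)\|_2\to0$ for all $x,y\in M$. Then every element of $\tilde M$ that commutes with all the $v_k$ lies in $M$.
\item Let $u=e^{i\delta w}$ with $0<\delta<1$. If $x,y\in M$ and $xu=uy$, then $x=y\in P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The space $L^2(\tilde M)\ominus L^2(M)$ is densely spanned by the elements $x\xi y$, where $x,y\in M$ and $\xi=wm_1w\cdots m_lw$, with $l\geq 0$, $m_i\in M$ and $E_P(m_i)=0$. For two such words and $m\in M$, freeness gives $E_M(\xi'^*m\xi)=E_M(\xi'^*E_P(m)\xi)$. Hence
\[
|\langle v_k\,x\xi y\,v_k^*,\ x'\xi'y'\rangle|\leq\|y\|\,\|y'\|\,\|\xi\|\,\|\xi'\|\,\|E_P(x'^*v_kx)\|_2\to0 .
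\]
So $\Ad v_k\to0$ weakly on $L^2(\tilde M)\ominus L^2(M)$, and this space has no non-zero common fixed vector.

(2) We have $u=\cos\delta+iw\sin\delta$. Applying $E_M$ gives $x=y$, and then $xw=wx$. Thus $x^\circ=x-E_P(x)$ satisfies $x^\circ w=wx^\circ$. The two sides are orthogonal by freeness, so $x^\circ=0$.
\end{proof}

\begin{Prop}\label{prop:bending}
Suppose that $G$ has a visible splitting over $C$, and let $\varphi$ be a $C$-connected trace. For every finite $F\subseteq G$ and $\eps>0$ there are a character $\chi$ of type $\twoone$ and a trace $\psi$ such that
\begin{enumerate}
\item $d_F(\chi,\varphi)\leq\eps$ and $d_F(\psi,1_G)\leq\eps$;
\item $\chi=\varphi\psi$ on every conjugate of a vertex group.
\end{enumerate}
\end{Prop}

\begin{proof}
Apply Proposition \ref{prop:tensor} once for each vertex group. We obtain a trace $\psi$ with $d_F(\psi,1_G)\leq\eps/2$, and a $C$-connected tracial representation $\Pi\colon G\to\U(M)$ with trace $\varphi\psi$, in which every vertex group escapes $C$. Let $P=\Pi(C)''$, and form $\tilde M$ and $u=e^{i\delta w}$ as above. Since $u$ commutes with $\Pi(C)$, we may define $\tilde\Pi\colon G\to\U(\tilde M)$ by $\tilde\Pi|_A=\Pi|_A$ and
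\[
\tilde\Pi|_B=u\,\Pi|_B\,u^*\quad\text{(amalgam)},\qquad\qquad\tilde\Pi(t)=\Pi(t)u\quad\text{(HNN extension)}.
\]
Let $\chi$ be the trace of $\tilde\Pi$. It satisfies (2). It satisfies (1) when $\delta$ is small, by \eqref{eq:wass}.

Let $x\in\tilde M$ commute with $\tilde\Pi(G)$. It commutes with $\Pi(A)$, so $x\in M$ by Lemma \ref{lem:free}(1). In the amalgam case $y=u^*xu$ commutes with $\Pi(B)$, so $y\in M$ as well, and $xu=uy$. In the HNN case $y=\Pi(t)^*x\Pi(t)\in M$ satisfies $yu=ux$. In both cases Lemma \ref{lem:free}(2) gives $x=y\in P$, and so $x$ commutes with $\Pi(G)$. As $\Pi$ is $C$-connected, $x$ is a scalar.

Thus $\tilde\Pi(G)''$ is a factor. It is infinite-dimensional, because the unitaries $\Pi(a_k)$ from \eqref{eq:escape} belong to it and tend weakly to $0$.
\end{proof}

We also record an algebraic consequence of visibility.

\begin{Lemma}\label{lem:fc}
Suppose that $G$ has a visible splitting over $C$. Then $C$ has infinite index in each vertex group, and $C$ contains every element of $G$ whose conjugacy class is finite.
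\end{Lemma}

\begin{proof}
Let $A$ be a vertex group. Proposition \ref{prop:tensor}, applied to the trivial representation, gives $\pi$ and $a_k$ as in \eqref{eq:escape}. Suppose that a finite index subgroup $A_0\leq A$ lies in some $hCh^{-1}$. Infinitely many $a_k$ lie in one coset $aA_0$, and for these $h^{-1}a^{-1}a_kh\in C$. This contradicts \eqref{eq:escape}.

Hence no finite index subgroup of a vertex stabilizer fixes an edge of the Bass--Serre tree. Let $g$ have finite conjugacy class, and let $o$ be a vertex. The centralizer of $g$ in the stabilizer of $o$ has finite index there and fixes both $o$ and $go$. So $go=o$. Thus $g$ acts trivially on the tree, and $g\in C$.
\end{proof}

\section{Chains of splittings}\label{sec:chain}

We can now prove the general criterion.

\begin{Thm}\label{thm:chain}
Let $G$ be a countable group with visible splittings $\mathcal S_1,\dots,\mathcal S_m$ over subgroups $C_1,\dots,C_m$, where $m\geq1$. Let $K_0=\{e\},K_1,\dots,K_m=G$ be normal subgroups. Assume that
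\begin{enumerate}
\item $K_{j-1}\cap C_j=K_j\cap C_j$ for $1\leq j\leq m$;
\item $C_{j+1}$ is conjugate into a vertex group of $\mathcal S_j$ for $1\leq j<m$.
\end{enumerate}
Then the characters of type $\twoone$ are Wasserstein dense in $\Tr{G}$. In particular, $G$ is Poulsen.
\end{Thm}

\begin{proof}
Fix a trace $\varphi$, a finite set $F\subseteq G$ and $0<\eps<\frac12$. Put $\theta_j=\varphi\cdot1_{K_j}$. Then $\theta_0=\delta_e$ and $\theta_m=\varphi$. By (1), the traces $\theta_{j-1}$ and $\theta_j$ agree on $C_j$.

\begin{Claim}
The trace $\delta_e$ is a character.
\end{Claim}

An element with finite conjugacy class lies in every $C_j$, by Lemma \ref{lem:fc}. It lies in $K_m$, so by (1) it lies in $K_{m-1}$, and eventually in $K_0=\{e\}$. This proves the claim.

\medskip
We now construct characters $\chi_0,\dots,\chi_m$ and traces $\Psi_0,\dots,\Psi_m$ such that $d_F(\Psi_j,1_G)\leq j\eps$ and, for $j<m$,
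\begin{equation}\label{eq:induction}
2\chi_j-\theta_j\Psi_j\quad\text{is positive definite on }C_{j+1}.
\end{equation}
Start with $\chi_0=\delta_e$ and $\Psi_0=1_G$. Given $\chi_{j-1}$ and $\Psi_{j-1}$, put
\[
\omega_j=(1-\eps^2)\,\theta_j\Psi_{j-1}+\eps^2\chi_{j-1}.
\]
Since $\theta_j=\theta_{j-1}$ on $C_j$, condition \eqref{eq:induction} for $j-1$ and Lemma \ref{lem:domination} show that $\omega_j$ is $C_j$-connected. Apply Proposition \ref{prop:bending} to $\omega_j$ and $\mathcal S_j$. It gives a character $\chi_j$ of type $\twoone$ and a trace $\psi_j$. Put $\Psi_j=\Psi_{j-1}\psi_j$, so that $d_F(\Psi_j,1_G)\leq j\eps$ by \eqref{eq:wass}. If $j<m$, then by (2) we have on $C_{j+1}$
\[
\chi_j=\omega_j\psi_j=(1-\eps^2)\,\theta_j\Psi_j+\eps^2\chi_{j-1}\psi_j .
\]
This implies \eqref{eq:induction}, and completes the construction. Finally, by \eqref{eq:wass},
\[
d_F(\chi_m,\varphi)\leq d_F(\chi_m,\omega_m)+d_F(\omega_m,\varphi\Psi_{m-1})+d_F(\varphi\Psi_{m-1},\varphi)\leq(m+2)\eps. \qedhere
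\]
\end{proof}

The case $m=2$ is already useful. We write $\ncl{C}$ for the normal closure of $C$.

\begin{Cor}\label{cor:two-walls}
Let a countable group $G$ act on a tree $T$. Let $e_1,e_2$ be distinct edges of $G\backslash T$ whose joint removal leaves this graph connected, and let $C_1,C_2$ be their edge groups. If $C_1\cap\ncl{C_2}=\{e\}$, then the conclusion of Theorem \ref{thm:chain} holds for $G$.
\end{Cor}

\begin{proof}
Lemma \ref{lem:two-edges} gives visible splittings over $C_1$ and over $C_2$, and $C_2$ is conjugate into the vertex group of the first. Take $K_1=\ncl{C_2}$.
\end{proof}

\begin{Rmk}
On a closed orientable surface of genus at least $2$, take two disjoint simple closed curves whose union does not separate. They are independent in homology, so Corollary \ref{cor:two-walls} applies. This recovers the density theorem of \cite{GIV}. The approximating characters in that paper are also non-amenable. For any group that surjects onto $F_2$, this refinement can be added to Theorem \ref{thm:chain} by one further tensor product, as in \cite[\S3.1]{GIV}.
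\end{Rmk}

\section{Subgroups of right-angled Artin groups}\label{sec:raag}

Let $\Gamma$ be a finite simple graph with vertex set $V$. The right-angled Artin group $A_\Gamma$ is generated by $V$, subject to the relations that adjacent vertices commute. For $S\subseteq V$ let $A_S=\langle S\rangle$, and let $S^\perp$ be the set of vertices adjacent to all of $S$. Put $\lk(v)=\{v\}^\perp$. The conjugates of the groups $A_S$ are called \emph{parabolic}.

We use the following standard facts. The group $A_\Gamma$ is torsion-free and residually finite, and its parabolic subgroups, being retracts, are separable \cite{HsuWise}. Every subset lies in a unique smallest parabolic subgroup, and the normalizer of $A_S$ is $A_{S\cup S^\perp}$ \cite[\S3]{AM}.

\subsection{Essential embeddings}
Call a subgroup $G\leq A_\Gamma$ \emph{essential} if $\Gamma$ is not a join of two non-empty subgraphs and $G$ lies in no proper parabolic subgroup. A \emph{virtual retract} is a retract of a finite index subgroup.

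\begin{Lemma}\label{lem:essential}
Let $G$ be a non-trivial subgroup of a right-angled Artin group, in which no two non-trivial normal subgroups commute. Then $G$ is isomorphic to an essential subgroup of some $A_\Gamma$. If $G$ is a virtual retract of the original group, it can be taken to be a virtual retract of $A_\Gamma$.
\end{Lemma}

\begin{proof}
Choose an embedding $G\leq A_\Gamma$ with $|V|$ minimal. Then $G$ lies in no proper parabolic subgroup. If $\Gamma$ is a join, write $A_\Gamma=A_1\times A_2$ accordingly. One of the commuting normal subgroups $G\cap A_i$ is trivial, so $G$ embeds in the other factor. This contradicts minimality.

For the last assertion, minimize among embeddings that admit a retraction $r\colon A'\to G$ from a finite index subgroup $A'$. A retraction restricts to any parabolic subgroup containing $G$, so again there is no proper one. In the case of a join, the groups $r(A'\cap A_i)$ are commuting normal subgroups of $G$. So one of them is trivial, say the second. Then $r$ factors through the projection of $A'$ to $A_1$. This exhibits $G$ as a virtual retract of $A_1$, a contradiction.
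\end{proof}

\subsection{Visible splittings}

\begin{Lemma}\label{lem:raag-visible}
Let $G\leq A_\Gamma$, and let $C$ be the intersection of $G$ with a parabolic subgroup. Then every subgroup $A$ with $C\lneq A\leq G$ is visible over $C$.
\end{Lemma}

\begin{proof}
After conjugating, $C=G\cap A_L$ with $L\subseteq V$. Take $a\in A\setminus C$. Let $\Gamma'$ be obtained from $\Gamma$ by adding a vertex $z$ adjacent exactly to $L$. Then $A_{\Gamma'}$ is the HNN extension of $A_\Gamma$ whose stable letter $z$ centralizes $A_L$. Since $a\notin A_L$, Britton's lemma gives $[a,z]\neq e$. By residual finiteness there is a finite-dimensional unitary representation $\rho$ of $A_{\Gamma'}$ with $\rho([a,z])\neq1$.

For each vertex $v$ of $\Gamma'$ write $\rho(v)=e^{iX_v}$, where $X_v$ is a self-adjoint function of $\rho(v)$. The matrices $X_v$ of adjacent vertices commute. So $\sigma_s(v)=e^{isX_v}$ defines an analytic path of representations of $A_{\Gamma'}$, with $\sigma_0$ trivial and $\sigma_1=\rho$. By analyticity, $\sigma_s([a,z])\neq1$ for all but countably many $s$. For these $s$, the matrix $\sigma_s(z)$ commutes with $\sigma_s(C)$ but not with $\sigma_s(a)$. Hence $\sigma_s(a)\notin\sigma_s(C)''$.
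\end{proof}

\begin{Lemma}\label{lem:raag-splitting}
Let $G\leq A_\Gamma$ be finitely generated, non-cyclic and essential, and let $v\in V$. Then $G$ has a visible splitting over a subgroup of the form $G\cap hA_{\lk(v)}h^{-1}$, with $h\in A_\Gamma$. Moreover, every subgroup of $G$ lying in a conjugate of $A_{V\setminus\{v\}}$ fixes a vertex of its Bass--Serre tree.
\end{Lemma}

\begin{proof}
The group $A_\Gamma$ is an HNN extension of $A_{V\setminus\{v\}}$ over $A_{\lk(v)}$. Let $T_v$ be the associated tree. The group $G$ is finitely generated and fixes no vertex of $T_v$, so it contains a hyperbolic element \cite[\S I.6.5]{Serre}. Choose an edge on its axis, and collapse all edges outside the $G$-orbit of this edge. On the resulting tree $G$ has one orbit of edges and no fixed vertex. This gives a splitting over a subgroup $C$ of the stated form, and the last assertion holds.

By Lemma \ref{lem:raag-visible}, it remains to arrange that $C$ is a proper subgroup of each vertex group. For an amalgam this is automatic. For an HNN extension we may interchange $C$ and $\iota(C)$, so the only case to exclude is $C=A=\iota(C)$.

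In that case $C$ is normal in $G$, and it is non-trivial because $G$ is not cyclic. Let $gA_Sg^{-1}$ be the smallest parabolic subgroup containing $C$. Then $\emptyset\neq S\neq V$. The group $G$ normalizes $gA_Sg^{-1}$, so $G\leq gA_{S\cup S^\perp}g^{-1}$. Since $G$ lies in no proper parabolic subgroup, $S\cup S^\perp=V$. Then $\Gamma$ is a join, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}
The implication (1)$\Rightarrow$(2) holds for all finitely generated groups, by Corollary \ref{cor:commuting} below.

For (2)$\Leftrightarrow$(3) we quote \cite[Corollary 2.14]{MO}. It says that a non-cyclic subgroup of $A_\Gamma$ fails to be acylindrically hyperbolic exactly when it has two non-trivial normal subgroups with trivial intersection. Such subgroups commute. Conversely, the intersection of two commuting normal subgroups is abelian and normal, so it is trivial in a torsion-free acylindrically hyperbolic group \cite[Theorem 3.7]{MO}. Cyclic groups satisfy neither (2) nor (3).

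Now assume (2). Then $G$ is not cyclic, and by Lemma \ref{lem:essential} we may take $G\leq A_\Gamma$ essential. The complement of $\Gamma$ is connected. So there is a sequence $v_1,\dots,v_m$, possibly with repetitions, that contains every vertex and in which consecutive terms are distinct and not adjacent in $\Gamma$. Let $\mathcal S_j$ be the splitting given by Lemma \ref{lem:raag-splitting} for $v_j$, with edge group $C_j=G\cap h_jA_{\lk(v_j)}h_j^{-1}$. Since
\begin{equation}\label{eq:link}
\lk(v_{j+1})\subseteq V\setminus\{v_j\},
\end{equation}
the group $C_{j+1}$ is conjugate into a vertex group of $\mathcal S_j$.

Let $r_j$ be the endomorphism of $A_\Gamma$ that kills $v_1,\dots,v_j$ and fixes the other generators. Put $K_j=G\cap\ker r_j$, so that $K_0=\{e\}$ and $K_m=G$. The maps $r_{j-1}$ and $r_j$ agree on $A_{\lk(v_j)}$. Their kernels are normal in $A_\Gamma$, so they have the same intersection with every conjugate of $A_{\lk(v_j)}$. Hence $K_{j-1}\cap C_j=K_j\cap C_j$. Theorem \ref{thm:chain} now gives (1), together with the final assertion. \qed

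\section{Manifold groups}\label{sec:manifolds}

\subsection{Hyperbolically embedded edge groups}
We use the following theorem of Sun \cite[Theorem 2.5]{Sun}. Let $C$ be hyperbolically embedded in $G$. Then there is a finite set $\mathcal F\subseteq C\setminus\{e\}$ such that, for every normal subgroup $N$ of $C$ that avoids $\mathcal F$, the normal closure $L$ of $N$ in $G$ is a free product
\begin{equation}\label{eq:CL}
L=\mathop{\ast}_{t\in\mathcal T}\,tNt^{-1},
\end{equation}
where $\mathcal T$ is a left transversal of $CL$ in $G$.

\begin{proof}[Proof of Theorem \ref{thm:embedded}]
Let $C$ be the edge group and $T$ the Bass--Serre tree. If the index hypothesis of Lemma \ref{lem:cover} fails, then $gCg^{-1}\leq C$ for some $g\notin C$. Hyperbolically embedded subgroups are almost malnormal \cite[Proposition 4.33]{DGO}. So $C$ would be finite and $G$ virtually cyclic, which is excluded.

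By Lemma \ref{lem:cover} and residual finiteness, there is a finite index normal subgroup $H$ that avoids $\mathcal F$ and such that $H\backslash T$ has first Betti number at least $2$. Choose two edges of $H\backslash T$ outside a spanning tree. With $N=H\cap C$, their edge groups are $C_i=g_iNg_i^{-1}$, where $Hg_1C\neq Hg_2C$. Note that $L\leq H$.

Every $g\in G$ lies in $LtC$ for some $t\in\mathcal T$. Then $t\in HgC$, and $gNg^{-1}$ is $L$-conjugate to the free factor $tNt^{-1}$ in \eqref{eq:CL}. Let $t_1$ be the element obtained from $g_1$. Consider the retraction of $L$ onto $t_1Nt_1^{-1}$ that kills the other free factors. It is injective on $C_1$. It kills every $H$-conjugate of $C_2$, since $t_1\notin Hg_2C$. So $C_1$ meets the normal closure of $C_2$ in $H$ trivially, and Corollary \ref{cor:two-walls} applies to $H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geodesic}]
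The stabilizer of a hyperplane in a real hyperbolic lattice is separable, and consequently some finite cover contains a connected, embedded, two-sided, closed totally geodesic hypersurface \cite{Long,Bergeron}. The fundamental group $G$ of this cover splits over the fundamental group $C$ of the hypersurface, which is the stabilizer of a hyperplane.

The subgroup $C$ is quasiconvex. It is malnormal, because distinct translates of the hyperplane are disjoint and so cannot both contain the axis of an element. Hence $G$ is hyperbolic relative to $C$ \cite[Theorem 7.11]{Bowditch}, and $C$ is hyperbolically embedded \cite{DGO}. Finally, $G$ is finitely generated and linear, hence residually finite. Apply Theorem \ref{thm:embedded}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3-manifolds}}
If $Y$ is Seifert fibered or Sol, then every finite index subgroup of $\pi_1(Y)$ has a non-trivial abelian normal subgroup. By Corollary \ref{cor:commuting}, none of them is Poulsen.

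Assume that $Y$ is neither. If $Y$ is hyperbolic, or has a hyperbolic piece in its JSJ decomposition, then $\pi_1(Y)$ virtually embeds in a right-angled Artin group \cite{Agol,PW}. It is acylindrically hyperbolic \cite[Corollary 2.9]{MO}, so Corollary \ref{cor:cubulated} applies.

By geometrization, the remaining case is that of a non-geometric graph manifold. After passing to a finite cover, we may assume that its JSJ pieces are products $\Sigma_v\times S^1$, where $\Sigma_v$ is orientable of genus at least $2$ \cite{KL}. Passing to a double cover if needed, we may also assume that no piece is glued to itself. The fibers of two adjacent pieces have different slopes on each common torus.

Choose distinct pieces $u,v$ and non-separating simple closed curves $c_u\subseteq\Sigma_u$ and $c_v\subseteq\Sigma_v$. The tori $c_u\times S^1$ and $c_v\times S^1$ are disjoint, two-sided and $\pi_1$-injective, and their union does not separate. Let $C_1$ and $C_2$ be their respective fundamental groups. By Corollary \ref{cor:two-walls}, it suffices to find a homomorphism of $\pi_1(Y)$ that kills $C_2$ and is injective on $C_1$. We obtain it by modifying the JSJ graph of groups. Let $f$ be the fiber of the piece $v$.
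\begin{itemize}
\item Replace the vertex group at $v$ by $\pi_1(\Sigma_v)/\ncl{c_v}$. This is the free product of $\Z$ with the fundamental group of a surface of positive genus having the same boundary. So each boundary curve still has infinite order.
\item Replace each edge group at $v$ by its quotient by $\langle f\rangle$, which is infinite cyclic.
\item In each piece adjacent to $v$, perform Dehn filling along $f$ on all tori shared with $v$. The result is Seifert fibered over an orbifold of genus at least $2$. The cores of the filling solid tori are fibers, so they have infinite order. The remaining boundary tori are still $\pi_1$-injective, and so is $c_u\times S^1$ if the piece is $u$.
\end{itemize}
All edge maps of the new graph of groups are injective. So its vertex groups embed in its fundamental group. The natural map from $\pi_1(Y)$ to this group kills $C_2$ and is injective on $C_1$. \qed

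\section{Finite-dimensional representations}\label{sec:fd}

In this section all representations are unitary and finite-dimensional. Traces such as $\delta_e$ are no longer available, and the chain of \S\ref{sec:chain} will start at the trivial representation instead. We first need a version of Proposition \ref{prop:bending}.

\begin{Lemma}\label{lem:fd-bending}
Let $H$ be an HNN extension over $C$ with vertex group $A$ and stable letter $t$. Let $\eta\colon H\to\Z$ vanish on $C$ but not on $A$. Let $\omega$ be a $C$-connected representation of $H$. Then for some $k$, the representation $\omega^{\oplus k}$ is a pointwise limit of irreducible representations that agree with it on $A\cap\ker\eta$.
\end{Lemma}

\begin{proof}
Let $b_2,\dots,b_k$ be a linear basis of $R=\omega(C)'$. Fix $a\in A$ with $\eta(a)\neq0$. Choose $z_1,\dots,z_k$ on the unit circle, as close to $1$ as we wish, such that the operators $z_i^{\eta(a)}\omega(a)$ have pairwise disjoint spectra. Put $\Omega(g)=\bigoplus_iz_i^{\eta(g)}\omega(g)$. Then $\Omega(C)'=\Mat_k(R)$, while $\Omega(A)'$ consists of the matrices $x=\diag(x_1,\dots,x_k)$ with $x_i\in\omega(A)'$.

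For $u\in\Mat_k(R)$, let $X(u)$ be the space of all $x\in\Omega(A)'$ that commute with $\Omega(t)u$. It contains the scalars, and it is defined by the equations
\[
\omega(t)^*x_i\,\omega(t)\,u_{ij}=u_{ij}\,x_j\qquad(1\leq i,j\leq k).
\]
Take any $u$ with $u_{1j}=1$ for all $j$ and $u_{jj}=b_j$ for $j\geq2$. The first row of equations shows that all the $x_j$ are equal and commute with $\omega(t)$. The diagonal equations then show that $x_1\in R'=\omega(C)''$. Since $\omega$ is $C$-connected, $X(u)=\C$.

It follows that some minor of this linear system is a non-zero complex polynomial $p$ on $\Mat_k(R)$ such that $p(u)\neq0$ implies $X(u)=\C$. The entire function $y\mapsto p(e^y)$ is not identically zero. So it cannot vanish on a neighbourhood of $0$ in the real form of skew-adjoint elements. Hence there are unitaries $u\in\Mat_k(R)$ arbitrarily close to $1$ with $X(u)=\C$. For such $u$, the representation that equals $\Omega$ on $A$ and sends $t$ to $\Omega(t)u$ is irreducible.
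\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fd}]
{\bf Step 1: choosing the subgroup.}
After passing to finite index, $G$ is a virtual retract of a right-angled Artin group \cite[Theorem 4.2 and Proposition 6.5]{HW}. It satisfies condition (2) of Theorem \ref{thm:main}. By Lemma \ref{lem:essential}, we may assume that $G$ is an essential virtual retract of $A_\Gamma$. Let $v_j$, $r_j$ and $\mathcal S_j$ be as in \S\ref{subsec:main}.

The edge groups of the $\mathcal S_j$ are separable, and they have infinite index in the vertex groups by Lemma \ref{lem:fc}. By Lemma \ref{lem:cover}, there is a finite index normal subgroup $H$ of $G$ such that Lemma \ref{lem:two-edges} applies to its action on each of the $m$ Bass--Serre trees. For each $j$ we obtain an HNN splitting of $H$ with vertex group $A_j$ and edge group $D_j$, and a homomorphism $\eta_j\colon H\to\Z$ that vanishes on $D_j$ but not on $A_j$. The group $D_j$ lies in a conjugate of $A_{\lk(v_j)}$. By \eqref{eq:link}, $D_{j+1}$ is conjugate in $H$ into $A_j\cap\ker\eta_j$.

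\medskip
{\bf Step 2: chains of irreducible representations.}
Say that two representations of $H$ are \emph{linked along $D$} if their restrictions to $D$ have a common irreducible constituent. Let $\pi$ be an irreducible representation of $H$. We claim that there are irreducible representations $\kappa_0=1,\kappa_1,\dots,\kappa_m=\pi$ such that $\kappa_{j-1}$ and $\kappa_j$ are linked along $D_j$.

The group $H$ is a retract of a finite index subgroup of $A_\Gamma$. Pulling back the conjugate representation $\bar\pi$ and inducing, we obtain a representation $\sigma$ of $A_\Gamma$ whose restriction to $H$ contains $\bar\pi$. Put $\theta_j=\pi\otimes(\sigma\circ r_j)|_H$. Then $\theta_0$ contains the trivial representation, and $\theta_m$ is a multiple of $\pi$. On $D_j$, the maps $r_{j-1}$ and $r_j$ differ by a conjugation in $A_\Gamma$. So $\theta_{j-1}$ and $\theta_j$ have equivalent restrictions to $D_j$. We may therefore choose, successively, an irreducible $\kappa_j\subseteq\theta_j$ linked to $\kappa_{j-1}$ along $D_j$. This proves the claim.

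\medskip
{\bf Step 3: merging.}
Finite-dimensional traces with rational weights are dense among all finite-dimensional traces. So it is enough to approximate the normalized character of a representation $\pi=\pi^1\oplus\dots\oplus\pi^n$, with each $\pi^i$ irreducible. Let $(\kappa^i_j)_j$ be the chain for $\pi^i$.

For $0\leq j<m$ we construct an irreducible representation $\rho_j$ whose restriction to $D_{j+1}$ contains that of every $\kappa_j^i$. Start with $\rho_0=1$. Given $\rho_{j-1}$ and an integer $l\geq1$, put
\[
\omega_j=\rho_{j-1}\oplus\bigl(\kappa_j^1\oplus\dots\oplus\kappa_j^n\bigr)^{\oplus l}.
\]
An element of $\omega_j(D_j)''\cap\omega_j(H)'$ acts as a scalar on each irreducible summand, and as the same scalar on summands linked along $D_j$. Every $\kappa^i_j$ is linked to $\rho_{j-1}$. So $\omega_j$ is $D_j$-connected, and Lemma \ref{lem:fd-bending} applies.

For $j<m$, take $l=1$ and let $\rho_j$ be one of the irreducible representations provided by the lemma. On $D_{j+1}$ it is equivalent to a multiple of $\omega_j$, as required. For $j=m$, the lemma shows that the normalized character of $\omega_m=\rho_{m-1}\oplus\pi^{\oplus l}$ is a limit of irreducible ones. Letting $l\to\infty$ completes the proof.
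\end{proof}

\section{Poulsen simplex obstructions}\label{sec:obstructions}

Throughout this section, $G$ is generated by a finite symmetric set $S$.

\subsection{Commuting normal subgroups}
The restriction of a character to a normal subgroup need not be a character. Near the trivial character, however, it always is.

\begin{Prop}\label{prop:restriction}
Let $\chi\in\Ch{G}$ satisfy $\sum_{s\in S}(1-|\chi(s)|)<1$. Then the restriction of $\chi$ to any normal subgroup $N$ is a character of $N$.
\end{Prop}

\begin{proof}
Let $\pi$ be a tracial representation with trace $\chi$, and let $Z$ be the center of $\pi(N)''$. For $s\in S$, the map $\alpha_s=\Ad\pi(s)$ preserves $Z$. Let $z_s\in Z$ be the support of the contraction $E_Z(\pi(s))$, so that $\tau(z_s)\geq|\chi(s)|$. Applying $E_Z$ to the identity $\pi(s)x=\alpha_s(x)\pi(s)$ gives $z_sx=z_s\alpha_s(x)$ for all $x\in Z$.

By hypothesis $z=\prod_sz_s$ is non-zero, and $zx=z\alpha_s(x)$ for all $s\in S$ and $x\in Z$. Taking $x=z$ gives $z\leq\alpha_s(z)$, and equality holds because the traces agree. So $z$ is central in the factor $\pi(G)''$, and $z=1$. Thus every $\alpha_s$ fixes $Z$ pointwise, and $Z=\C$.
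\end{proof}

\begin{Cor}\label{cor:commuting}
If $G$ has two commuting non-trivial normal subgroups $N_1,N_2$, possibly equal, then $G$ is not Poulsen.
\end{Cor}

\begin{proof}
Choose non-trivial elements $n_i\in N_i$. Let $\varphi=(1-t)1_G+t\delta_e$ with $0<t<1/|S|$. Proposition \ref{prop:restriction} applies to every character $\chi$ close enough to $\varphi$. For such $\chi$, the expectation of $\pi(n_2)$ onto the factor $\pi(N_1)''$ is central, and hence equals $\chi(n_2)$. So $\chi(n_1n_2)=\chi(n_1)\chi(n_2)$. But $\varphi(n_1n_2)\geq1-t>(1-t)^2=\varphi(n_1)\varphi(n_2)$. Therefore $\varphi$ is not a limit of characters.
\end{proof}

\subsection{Property (ET)}
The proof of Theorem \ref{thm:weil} is a version of Nakayama's lemma, in which a trace estimate takes the place of the Jacobson radical.

\begin{proof}[Proof of Theorem \ref{thm:weil}]
Let $\mathcal A=\C[G]$, let $W$ be the space of $\rho$, and let $J\subseteq\mathcal A$ be the kernel of $\rho$. Thus $\mathcal A/J=\End W$.

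\medskip
{\bf Step 1: $J$ is finitely generated as a left ideal.}
Choose a finite-dimensional subspace $U\ni1$ with $U+J=\mathcal A$. Let $J'$ be the left ideal generated by the finite-dimensional space $J\cap(U+\sum_{s\in S}sU)$. Then $U+J'$ contains $1$ and is stable under left multiplication by $S$. So $U+J'=\mathcal A$. Since $U\cap J\subseteq J'$, we get $J=J'$.

\medskip
{\bf Step 2: $J=J^2$.}
Otherwise $J/J^2$ is a non-zero left module over $\End W$. So there is a left ideal $I$ with $J^2\subseteq I\subseteq J$ and $J/I\cong W$. The module $\mathcal A/I$ is an extension of $\mathcal A/J$, a multiple of $W$, by $W$. This extension splits, because $\operatorname{Ext}^1_{\mathcal A}(W,W)=H^1(G,\End\rho)=0$. Hence $J$ annihilates $\mathcal A/I$, that is, $J\subseteq I$. This is a contradiction.

\medskip
{\bf Step 3: the trace estimate.}
Let $x_1,\dots,x_k$ generate $J$ as a left ideal. By Step 2 we can write $x_i=\sum_ja_{ij}x_j$ with $a_{ij}\in J$. Put $b=\sum_{i,j}a_{ij}^*a_{ij}$. The normalized character $\chi_\rho$ vanishes on $b$. We show that it is the only character $\chi$ with $\chi(b)<1$.

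Let $\pi\colon G\to\U(M)$ have trace $\chi$, with $M=\pi(G)''$ a factor. Consider the column $X=(\pi(x_i))_i$ and the matrix $a=(\pi(a_{ij}))_{i,j}$, so that $aX=X$. Let $q\in\Mat_k(M)$ and $p\in M$ be the left and right supports of $X$. Then $aq=q$. Let $\tau_k$ be the trace on $\Mat_k(M)$ given by summing $\tau$ over the diagonal entries. We have
\[
\tau(p)=\tau_k(q)=\tau_k(aqa^*)\leq\tau_k(aa^*)=\chi(b)<1 .
\]
So $1-p\neq0$. The range of $1-p$ is the common kernel of the $\pi(x_i)$, which is the space annihilated by $\pi(J)$. It is $G$-invariant because $J$ is a two-sided ideal. Thus $1-p$ is central in $M$, and $p=0$. So $\pi$ factors through $\End W$, which has a unique tracial state, and $\chi=\chi_\rho$.

\medskip
If $G$ has finite abelianization, then $H^1(G,\C)=0$, and we have just shown that $1_G$ is isolated. Otherwise there is a surjection $\eta\colon G\to\Z$, and the characters $e^{is\eta}$ accumulate at $1_G$ as $s\to0$.
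\end{proof}

When $G$ is non-trivial, the open set $\{\varphi\in\Tr{G}:\varphi(b)<1\}$ in this proof contains more than one trace, but only one character. So a finitely generated group with a representation as in Theorem \ref{thm:weil} is never Poulsen.

\begin{thebibliography}{DGO17}

\bibitem[Ago13]{Agol}
I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013), 1045--1087.

\bibitem[AM15]{AM}
Y.~Antol\'in and A.~Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. 704 (2015), 55--83.

\bibitem[BH20]{BdlH}
B.~Bekka and P.~de la Harpe, \emph{Unitary representations of groups, duals, and characters}, Math. Surveys Monogr. 250, Amer. Math. Soc., 2020.

\bibitem[Ber00]{Bergeron}
N.~Bergeron, \emph{Premier nombre de Betti et spectre du laplacien de certaines vari\'et\'es hyperboliques}, Enseign. Math. 46 (2000), 109--137.

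\bibitem[BV01]{BV}
P.~Biane and D.~Voiculescu, \emph{A free probability analogue of the Wasserstein metric on the trace-state space}, Geom. Funct. Anal. 11 (2001), 1125--1138.

\bibitem[Bow12]{Bowditch}
B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012), 1250016.

\bibitem[DGO17]{DGO}
F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem[GIV26]{GIV}
D.~Gao, A.~Ioana and I.~Vigdorovich, \emph{Characters of surface groups}, arXiv:2605.02242.

\bibitem[HW08]{HW}
F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem[HW99]{HsuWise}
T.~Hsu and D.~T. Wise, \emph{On linear and residual properties of graph products}, Michigan Math. J. 46 (1999), 251--259.

\bibitem[IPP08]{IPP}
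A.~Ioana, J.~Peterson and S.~Popa, \emph{Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. 200 (2008), 85--153.

\bibitem[ISV24]{ISV}
A.~Ioana, P.~Spaas and I.~Vigdorovich, \emph{Trace spaces of full free product $C^*$-algebras}, arXiv:2407.15985.

\bibitem[JM87]{JM}
D.~Johnson and J.~J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem[KL98]{KL}
M.~Kapovich and B.~Leeb, \emph{$3$-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998), 841--852.

\bibitem[LSV23]{LSV}
A.~Levit, R.~Slutsky and I.~Vigdorovich, \emph{Spectral gap and character limits in arithmetic groups}, arXiv:2308.05562.

\bibitem[LOS78]{LOS}
J.~Lindenstrauss, G.~Olsen and Y.~Sternfeld, \emph{The Poulsen simplex}, Ann. Inst. Fourier 28 (1978), 91--114.

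\bibitem[Lon87]{Long}
D.~D. Long, \emph{Immersions and embeddings of totally geodesic surfaces}, Bull. London Math. Soc. 19 (1987), 481--484.

\bibitem[MO15]{MO}
A.~Minasyan and D.~Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015), 1055--1105.

\bibitem[OSV23]{OSV}
J.~Orovitz, R.~Slutsky and I.~Vigdorovich, \emph{The space of traces of the free group and free products of matrix algebras}, arXiv preprint, 2023.

\bibitem[Pop06]{Popa}
S.~Popa, \emph{Strong rigidity of $\twoone$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. 165 (2006), 369--408.

\bibitem[PW18]{PW}
P.~Przytycki and D.~T. Wise, \emph{Mixed $3$-manifolds are virtually special}, J. Amer. Math. Soc. 31 (2018), 319--347.

\bibitem[Ser80]{Serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sun20]{Sun}
B.~Sun, \emph{Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems}, J. Algebra 542 (2020), 277--307.

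\bibitem[Tho64]{Thoma}
E.~Thoma, \emph{\"Uber unit\"are Darstellungen abz\"ahlbarer, diskreter Gruppen}, Math. Ann. 153 (1964), 111--138.

\bibitem[Wei64]{Weil}
A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964), 149--157.

\bibitem[Wis21]{Wise}
D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}

\end{document}
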